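# Closed Evolution Equations for the Twist-4 Distribution $h_3$ in Large-$N_c$ QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a large number of colors, the nonsinglet twist-3 quark distributions of the nucleon obey DGLAP-type equations. The twist-4 distributions are known not to evolve autonomously in this limit. We show that the evolution of the chiral-odd twist-4 distribution $h_3$ nevertheless closes after one more step. Its genuine twist-4 part mixes with a single function of one variable, and the pair obeys a $2\times2$ DGLAP equation, which we give explicitly. The derivation rests on the one-loop renormalization of gauge links lying in a totally null plane. It reproduces the known twist-2 and twist-3 results and yields seven further towers of anomalous dimensions in closed form, of twist 4, 5 and 6.

## §1. Introduction

Higher twist parton distributions measure the correlations of quarks and gluons inside the nucleon. Their scale dependence is difficult to handle, because the number of operators that mix in the $n$-th moment grows with $n$. The central simplification described in the review by Kodaira and Tanaka [1] concerns the three twist-3 distributions of Jaffe and Ji [2]. For $N_c\to\infty$, the genuine twist-3 parts of $g_T$ (nonsinglet), $h_L$ and $e$ each evolve autonomously, as discovered in Refs. [3,4]. This was later related to integrable open spin chains [5], supplemented by $1/N_c^2$ corrections [6], and carried over to transverse momentum dependent distributions [7].

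Less is known at twist 4. Ji and Osborne [8] found that none of $f_4$, $g_3$ and $h_3$ evolves autonomously at large $N_c$, and concluded that the simplification seems to be an accident of twist 3. The general one-loop kernels are available [9], and the lowest chiral-odd operators have been studied [10]. There are also analytic solutions for certain baryonic and heavy-light operators [11]. To our knowledge, no closed system of finitely many one-variable equations has been found for any of the three distributions.

Here we derive such a system for $h_3$. Let $\tilde h_3$ be its genuine twist-4 part, and let $k_3$ be the quark-gluon distribution defined in (2.3). For every moment $n\ge3$ we obtain

$$
\mu\frac{d}{d\mu}\begin{pmatrix}\mathcal M_n[\tilde h_3]\\ \mathcal M_n[k_3]\end{pmatrix}
=-\frac{\alpha_sN_c}{2\pi}\,\Gamma_n\begin{pmatrix}\mathcal M_n[\tilde h_3]\\ \mathcal M_n[k_3]\end{pmatrix},
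\qquad
\Gamma_n=\begin{pmatrix}2S_n+\frac12&\frac1n\\ -1&2S_{n-2}\end{pmatrix},
\tag{1.1}
$$

where $\mathcal M_n[f]=\int_{-1}^1dx\,x^{n-1}f(x)$ and $S_n=\sum_{j=1}^n1/j$.

We work at one loop with massless quarks. By the large-$N_c$ limit we mean the term of order $N_c$ in the mixing matrix. This omits terms of order $1/N_c$, and mixing of order $N_c^0$ into operators with an additional color trace. Our method does not cover $f_4$ and $g_3$.

We use the background field treatment of nonlocal operators due to Balitsky and Braun [12]. The idea of restricting to a closed sector of fields and derivatives comes from Refs. [9,13], and the simplicity of propagators in self-dual fields is familiar from Ref. [14].

In §2 we define the operators and decompose them by twist. Their counterterms are calculated in §3. The chiral-odd evolution equations are derived in §4 and the chiral-even ones in §5, and §6 summarizes the results.

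## §2. Twist-4 distributions and operators on a null plane

### 2.1. The distributions $h_3$ and $k_3$

We write $D_\mu=\partial_\mu-igA_\mu$, $[D_\mu,D_\nu]=-igG_{\mu\nu}$ and $\bar u=1-u$. Straight gauge links $[y,z]$ between neighboring fields are implied when not shown. The nucleon momentum is $P=\bar w+M^2w/2$, with $w^2=\bar w^2=0$ and $w\cdot\bar w=1$. The chiral-odd polarized distributions are defined by [1,2]

$$
\begin{aligned}
\int\frac{d\lambda}{2\pi}e^{i\lambda x}\langle PS|\bar\psi(0)\sigma^{\mu\nu}i\gamma_5\psi(\lambda w)|PS\rangle
={}&\frac2M\,\delta q(x)\,(S_\perp^\mu\bar w^\nu-S_\perp^\nu\bar w^\mu)\\
&+2Mh_L(x)\,(\bar w^\mu w^\nu-\bar w^\nu w^\mu)(S\cdot w)\\
&+2Mh_3(x)\,(S_\perp^\mu w^\nu-S_\perp^\nu w^\mu).
\end{aligned}
\tag{2.1}
$$

Let $\Pi=(1+\gamma_5)/2$. Let $\ell$ be the transverse circular polarization vector for which $(\gamma\cdot\ell)(\gamma\cdot\bar w)\Pi=(\gamma\cdot\ell)(\gamma\cdot\bar w)$. Contracting (2.1) with $\ell_\mu\bar w_\nu$ gives

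$$
\int\frac{d\lambda}{2\pi}e^{i\lambda x}\langle PS|\tfrac12\bar\psi(0)(\gamma\cdot\ell)(\gamma\cdot\bar w)\psi(\lambda w)|PS\rangle=-M(S\cdot\ell)\,h_3(x).
\tag{2.2}
$$

We define the partner distribution by

$$
\int\frac{d\lambda}{2\pi}e^{i\lambda x}\int_0^\lambda d\zeta\,\langle PS|\bar\psi(0)\,\Pi\,gG_{\mu\nu}(\zeta w)\ell^\mu w^\nu\,\psi(\lambda w)|PS\rangle=M(S\cdot\ell)\,x\,k_3(x).
\tag{2.3}
$$

### 2.2. A closed set of operators

The vectors $\ell_1=w$ and $\ell_2=\ell$ span a complex plane in which all scalar products vanish. Let $\bar\ell^1=\bar w$ and $\bar\ell^2$ be the dual null vectors, with $\ell_a\cdot\bar\ell^b=\delta_a^b$. A general point is $X=X^a\ell_a+\bar X_a\bar\ell^a$, and $X^2=2X^a\bar X_a$. Nonlocal operators are understood as generating functions of local ones, so complex separations cause no difficulty.

We set $D_a=\ell_a\cdot D$, $\mathcal F=[D_1,D_2]$, $\gamma_a=\ell_a\cdot\gamma$ and $\bar\gamma^a=\bar\ell^a\cdot\gamma$. Let $\Omega$ be the spinor annihilated by $\gamma_1$ and $\gamma_2$. The components $\xi_a$ of $\Pi\psi$ and $\eta_a$ of $\bar\psi\Pi$ are defined by

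$$
\Pi\psi=\tfrac12\xi_a\bar\gamma^a\Omega,\qquad \eta_a\xi_b=\tfrac14\bar\psi\gamma_a\bar\gamma^1\bar\gamma^2\gamma_b\psi .
\tag{2.4}
$$

With $\varepsilon_{12}=\varepsilon^{12}=1$, we have $\varepsilon^{ab}\eta_a\xi_b=\bar\psi\Pi\psi$, while $\eta_2\xi_2$ is the bilinear in (2.2). The Dirac equation implies

$$
D_a\xi_b=D_b\xi_a,\qquad D_a\eta_b=D_b\eta_a .
\tag{2.5}
$$

Operators built from one $\eta$, one $\xi$ and any number of $D_a$ and $\mathcal F$ mix only among themselves. To see this, consider the Lorentz transformation $\ell_a\to t\ell_a$, $\bar\ell^a\to\bar\ell^a/t$, and assign to each field a weight equal to its dimension minus its charge under this transformation. Then $D_a$ and $\mathcal F$ have weight 0, $\xi$ and $\eta$ have weight $3/2$, and every other field or derivative has positive weight. By conservation of chirality, a counterterm contains at least one $\eta$ and one $\xi$. These already exhaust the total weight 3.

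For points $y,z$ in the plane we put $r=y-z$ and $z_v=z+vr$, and introduce

$$
\begin{gathered}
O_{ab}=\eta_a(y)\xi_b(z),\qquad Y_{a;bc}=\eta_a(y)D_b\xi_c(z),\qquad \bar Y_{ab;c}=(D_a\eta_b)(y)\xi_c(z),\\
Z_{ab;cd}=(D_a\eta_b)(y)D_c\xi_d(z),\\
U_{ab}=\int_0^1dv\,\bar v\,\eta_a(y)\mathcal F(z_v)\xi_b(z),\qquad V_{ab}=\int_0^1dv\,v\,\eta_a(y)\mathcal F(z_v)\xi_b(z).
\end{gathered}
\tag{2.6}
$$

Indices are lowered as $r_a=r^c\varepsilon_{ca}$. A vector in place of an index denotes contraction, as in $\xi_r=r^a\xi_a$.

We repeatedly use the variation of a straight link. With $q_v=q+v(p-q)$, and with the variation taken covariantly at $p$, it reads

$$
\delta\big([p,q]\xi(q)\big)=[p,q]\,\delta q^bD_b\xi(q)+(p-q)_b\int_0^1dv\,(v\,\delta p+\bar v\,\delta q)^b\,[p,q_v]\mathcal F(q_v)\xi(q).
\tag{2.7}
$$

### 2.3. Twist decomposition and the equations of motion

Total derivatives do not contribute to forward matrix elements, and we drop them everywhere except in §3. The operators (2.6) then depend only on $r$. We fix their dimension to be $n+2$. Thus $O$ is homogeneous of degree $n-1$ in $r$, $Y$ and $\bar Y$ have degree $n-2$, and $U,V,Z$ have degree

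$$m=n-3 .$$

Writing $\partial_a=\partial/\partial r^a$, we obtain from (2.7)

$$
Y_{a;cb}=-\partial_cO_{ab}-r_cU_{ab},\qquad \bar Y_{ca;b}=\partial_cO_{ab}-r_cV_{ab}.
\tag{2.8}
$$

The symmetry (2.5) then requires

$$
r^bU_{ab}=\varepsilon^{cb}\partial_cO_{ab},\qquad r^aV_{ab}=-\varepsilon^{ca}\partial_cO_{ab}.
\tag{2.9}
$$

The group $SL(2)$ acting on the indices $a,b,\dots$ is one factor of the complexified Lorentz group. Under the other factor, our operators are highest weights of spin $(n-1)/2$. A component of $SL(2)$ spin $j$ therefore has twist $(n+5)/2-j$. It follows that $O$ contains twists up to 4, the operators $Y,\bar Y,U,V$ contain twists up to 5, and $Z$ contains twists up to 6.

For $O_{ab}$, the twist-2 part has the form $\partial_a\partial_bf$, where $f$ denotes a generic homogeneous polynomial. The two twist-3 parts have the forms $(r_a\partial_b+r_b\partial_a)f$ and $\varepsilon_{ab}f$. The most general twist-4 parts compatible with (2.9) are

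$$
\begin{gathered}
O_{ab}=r_ar_b\,h,\\
U_{ab}=-n\varepsilon_{ab}h+r_b\partial_a(\varphi-h),\qquad V_{ab}=-n\varepsilon_{ab}h-r_a\partial_b(\bar\varphi-h),
\end{gathered}
\tag{2.10}
$$

where $h,\varphi,\bar\varphi$ are operator-valued polynomials of degree $m$. We also need the pure twist-4 operators

$$
\begin{aligned}
k&\equiv\varepsilon^{ab}(U+V)_{ab}=m(\varphi+\bar\varphi)-6(n-1)h,\\
k'&\equiv\varepsilon^{ab}(U-V)_{ab}=m(\varphi-\bar\varphi).
\end{aligned}
\tag{2.11}
$$

The lower twist admixtures in $h_3$ are known [15], and can be recovered as follows. For $r\parallel w$, the components $O_{11}$, $O_{12}+O_{21}$ and $O_{22}$ measure $\delta q$, $h_L$ and $h_3$. At $n=1$ the tensor (2.1) is proportional to $S^\mu P^\nu-S^\nu P^\mu$, so the three moments are in the ratio $2:2:1$. Call the corresponding symmetric tensor $\Sigma_{ab}$.

For general $n$, the twist-2 matrix element is proportional to $\partial_a\partial_b[\Sigma_{cd}r^cr^d(P\cdot r)^{n-1}]$, which gives the ratio $n(n+1):2n:1$. The twist-3 tensor $(r^\mu\partial^\nu-r^\nu\partial^\mu)[(S\cdot r)(P\cdot r)^{n-2}]$ gives $0:(n-1):1$. Hence the genuine twist-4 part is

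$$
\mathcal M_n[\tilde h_3]=\mathcal M_n[h_3]-\frac{\mathcal M_n[h_L]}{n-1}+\frac{\mathcal M_n[\delta q]}{n(n-1)},\qquad n\ge3 .
\tag{2.12}
$$

Finally, we set $r=-\lambda w$ and use $\mathcal F=igG_{\mu\nu}\ell^\mu w^\nu$. Equations (2.2) and (2.3) then give

$$
\lambda^2\,\langle PS|\begin{pmatrix}h\\ k/(n-1)\end{pmatrix}|PS\rangle
=-M(S\cdot\ell)\frac{(-i\lambda)^{n-1}}{(n-1)!}\begin{pmatrix}\mathcal M_n[\tilde h_3]\\ \mathcal M_n[k_3]\end{pmatrix}.
\tag{2.13}
$$

## §3. Renormalization of operators on the null plane

### 3.1. Background field and propagators

We calculate the one-loop divergence of $\eta_a(y)[y,z]_C\,\xi_b(z)$ for an arbitrary polygonal contour $C$ in the plane. We use Euclidean signature and the background Feynman gauge.

By §2.2, it is enough to take a background in which only $A_a$, $\xi_a$ and $\eta_a$ are nonzero, depend only on $X^a$, and obey (2.5). Such a background solves the classical field equations. It also distinguishes all possible counterterms, since the fields are otherwise arbitrary.

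In this background $D^2=2D_a\bar\partial^a$, where $\bar\partial^a=\partial/\partial\bar X_a$. Let $\mathcal G_0$ be the free scalar propagator. Since $\bar\partial^a\mathcal G_0(X)\propto X^a$ and $(p-q)^aD_a[p,q]=0$, the inverse of $-D^2$ is exactly

$$
\mathcal G(p,q)=\mathcal G_0(p-q)\,[p,q].
$$

The quantum gluon $B_\mu$ has the kinetic operator $-D^2\delta_{\mu\nu}-2[D_\mu,D_\nu]$. As a Lorentz matrix, the field strength squares to zero. With $B_a=\ell_a\cdot B$ and $\bar B^a=\bar\ell^a\cdot B$, the exact propagators are therefore

$$
\langle B_a\bar B^b\rangle=\langle\bar B^bB_a\rangle=\delta_a^b\,\mathcal G,\qquad \langle B_aB_b\rangle=2\varepsilon_{ab}\,\mathcal G\mathcal F\mathcal G,\qquad\langle\bar B^a\bar B^b\rangle=0 .
\tag{3.1}
$$

In each diagram, one color line of the gluon forms a closed loop with the quark propagators and the part of $C$ that the gluon bypasses. Background fields attached to this loop produce an additional trace. The term of order $N_c$ is thus obtained by taking free quark propagators, deleting the bypassed part of $C$, and using (3.1) in the fundamental representation with a factor $N_c/2$.

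The contour couples to the gluon through $ig\int dp^aB_a(p)$, with $dp$ directed from $z$ to $y$. The quark field changes by $\delta\psi=-ig(\gamma\cdot\partial)\,\mathcal G_0\,(\gamma\cdot B)\psi$. Using (2.4), this becomes

$$
\delta\xi_b(z)=-2ig\int d^4X\Big[\partial^z_b\mathcal G_0(z-X)\,\bar B^c\xi_c(X)+\varepsilon_{cb}\,\bar\partial_z^c\mathcal G_0(z-X)\,\varepsilon^{ad}B_a\xi_d(X)\Big].
\tag{3.2}
$$

Formulae for the antiquark follow by charge conjugation, which exchanges $y\leftrightarrow z$ and $\xi\leftrightarrow\eta$, reverses the order of factors, and changes the signs of $B$ and $\mathcal F$. We call these the mirror formulae.

All the integrals are chains of free propagators with an insertion $\Phi$ that depends only on the plane coordinates. Their logarithmic divergence is

$$
\begin{aligned}
&\int\prod_{i=1}^Nd^4X_i\;\mathcal G_0(p-X_N)\cdots\mathcal G_0(X_1-q)\,\Phi(X_1,\dots,X_N)\\
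&\qquad\to\frac{\ln(\Lambda^2/\mu^2)}{16\pi^2}\,\frac{[-(p-q)^2/4]^{N-1}}{(N-1)!}\int\limits_{0<u_1<\dots<u_N<1}d^Nu\;\Phi(q_{u_1},\dots,q_{u_N}).
\end{aligned}
\tag{3.3}
$$

To derive this, introduce proper times with sum $T$. The Gaussian integrals place the $X_i$ on the straight line from $q$ to $p$. They do not smear $\Phi$, because the covariance of any two plane coordinates vanishes. What remains is $\int dT\,T^N(4\pi T)^{-2}e^{-(p-q)^2/4T}$, and (3.3) is its $dT/T$ term. In $4-2\epsilon$ dimensions the logarithm is replaced by $1/\epsilon$.

We write the divergence of each diagram as $(\alpha_sN_c/4\pi)\ln(\Lambda^2/\mu^2)\,\Delta$. The renormalization group equation is then

$$
\mu\frac{d}{d\mu}\mathcal O=-\frac{\alpha_sN_c}{2\pi}\,H\mathcal O,\qquad H\mathcal O=\tfrac12\mathcal O-\sum_{\rm diagrams}\Delta .
\tag{3.4}
$$

The term $\frac12\mathcal O$ comes from the quark field renormalization, $Z_2=1-(\alpha_sC_F/4\pi)\ln(\Lambda^2/\mu^2)$.

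### 3.2. The one-loop diagrams

There are three types of diagrams.

(i) The gluon joins two points $q$ and $p$ of the contour, with $p$ nearer to $y$. By (3.1) and (3.3) with $N=1$, the part of the contour between them is replaced by

$$
\Delta_W=-\int dp^a\,dq^b\,\varepsilon_{ab}\int_0^1du\,[p,q_u]\mathcal F(q_u)[q_u,q].
\tag{3.5}
$$

This vanishes when both points lie on the same segment.

(ii) The gluon joins the quark to a point $p$ of the contour. For this diagram put $z_u=z+u(p-z)$. The first term of (3.2) gives

$$
\int dp^a\,\partial_b^z\int_0^1du\,[p,z_u]\xi_a(z_u).
$$

For the second term we use (3.3) with $N=2$ and $\bar\partial_z^c[-(p-z)^2/4]=(p-z)^c/2$. It gives

$$
-\int dp^a\,(p-z)_b\int_{u<v}du\,dv\,[p,z_v]\mathcal F(z_v)\xi_a(z_u).
$$

By (2.7), the derivative in the first term inserts $\mathcal F$ with weight $\bar v$. The sum is therefore

$$
\Delta_V=\int dp^a\int_0^1du\Big\{\bar u\,[p,z_u]D_b\xi_a(z_u)-(p-z)_b\int_u^1dv\,v\,[p,z_v]\mathcal F(z_v)\xi_a(z_u)\Big\}.
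\tag{3.6}
$$

The antiquark contributes the mirror expression.

(iii) The gluon joins the quark and the antiquark. This diagram does not depend on $C$. We contract (3.2) with its mirror image, which produces the overall factor $2g^2N_c$. The two $\langle B\bar B\rangle$ terms are chains with $N=2$. The $\langle BB\rangle$ term is a chain with $N=3$, for which $\bar\partial_y^c\bar\partial_z^d\,(r^2)^2/32=-r^cr^d/4$. We find

$$
\Delta_X=\partial_a^y(r_bE)+\partial_b^z(r_aE)-r_ar_bE_{\mathcal F},
\tag{3.7}
$$

where, again with $z_u=z+ur$,

$$
\begin{aligned}
E&=\int_{u_1<u_2}d^2u\;\varepsilon^{cd}\eta_c(z_{u_2})\xi_d(z_{u_1}),\\
E_{\mathcal F}&=\int_{u_1<u_2<u_3}d^3u\;\varepsilon^{cd}\eta_c(z_{u_3})\mathcal F(z_{u_2})\xi_d(z_{u_1}).
\end{aligned}
$$

### 3.3. A contour with one corner

To generate a covariant derivative of the quark field, we move the quark to $z'=z+Le$, where $e$ is any vector in the plane. We join it to $z$ by a short segment and expand in $L$. Put $\omega=r_be^b$ and

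$$
f_c(z)=[y,z]\xi_c(z),\qquad g_e(z)=[y,z]D_e\xi_e(z),\qquad\Psi_c(z)=\int_0^1du\,f_c\big(z+u(y-z)\big).
$$

The object to be renormalized is

$$
W_0=[y,z][z,z']\xi_e(z')=f_e+Lg_e+O(L^2).
$$

The field at $y$ is a spectator in this subsection.

Consider first (3.6) with $p=z+sr$ on the long segment. Define $T_c(s,u)=[y,p][p,q]\xi_c(q)$, where $q=z+usr+\bar uLe$. With the same links understood, (2.7) gives

$$
\partial_uT_c=(sD_r-LD_e)\xi_c,\qquad s\partial_sT_c=usD_r\xi_c+sL\omega\int_u^1dv\,v\,\mathcal F\xi_c .
$$

Using also $D_e\xi_r=D_r\xi_e$, we can write the integrand of (3.6) as

$$
\bar uD_e\xi_r-s\omega\int_u^1dv\,v\,\mathcal F\xi_r=\frac1s\big(\partial_uT_e+LD_e\xi_e\big)+\frac1L\,(u\partial_u-s\partial_s)T_r .
\tag{3.8}
$$

Next consider (3.5) with $p=z+sr$ and $q=z+te$. Let $W(s,t)$ denote $W_0$ with its corner cut off by the chord from $q$ to $p$. By (2.7), $\partial_sW/t$ inserts $\omega\mathcal F$ on the chord with weight $u$, and $\partial_tW/s$ inserts it with weight $\bar u$. Their sum is the uniform insertion in (3.5). Since $W(0,t)=W(s,0)=W_0$,

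$$
\Delta_W=\int_0^L\frac{dt}t\big[W(1,t)-W_0\big]+\int_0^1\frac{ds}s\big[W(s,L)-W_0\big].
\tag{3.9}
$$

The contour $W(s,L)$ has a kink at an arbitrary point of the long segment, and would generate general three-particle correlations. However, it equals $T_e(s,0)$, so it cancels against the boundary term of $\partial_uT_e/s$ in (3.8). This cancellation is what allows the evolution to close.

Finally, (3.6) with $p$ on the short segment gives $-Lg_e/2+O(L^2)$. The sum of the three contributions is

$$
\begin{aligned}
\Delta={}&\int_0^1\frac{ds}s\Big[f_e(z+sr)-W_0+L\int_0^1du\,g_e(z+usr)\Big]+\int_0^L\frac{dt}t\big[W(1,t)-W_0\big]\\
&-\frac{r^c}L\big[\Psi_c(z')-\Psi_c(z)\big]-\frac L2g_e+O(L^2).
\end{aligned}
$$

By (2.7), the integral over $t$ equals $L(\partial_e^zf_e-g_e)+O(L^2)$. Comparing the coefficients of $L^0$ and $L^1$, we obtain the contribution of the quark end to $H$:

$$
H_zf_e=\mathcal Kf_e+f_e+\partial^z_e(r^c\Psi_c),
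\tag{3.10}
$$

$$
H_zg_e=\mathcal Kg_e+\tfrac32g_e-\partial_e^zf_e+\tfrac12r^c(\partial_e^z)^2\Psi_c .
\tag{3.11}
$$

Here $\mathcal Kf(z)=\int_0^1d\sigma\,(\bar\sigma/\sigma)\,[f(z)-f(z+\sigma r)]$.

## §4. Chiral-odd distributions

### 4.1. The closed system

We again drop total derivatives, so that $\partial^y=-\partial^z=\partial$. On an operator of degree $d$, the kernel $\mathcal K$ acts as $S_{d+1}-1$, and the average defining $\Psi$ acts as $1/(d+1)$. In (3.7) we have $E=\varepsilon^{cd}O_{cd}/[n(n+1)]$ and $E_{\mathcal F}=k/[n(n-1)]$. Thus

$$
R_{ab}\equiv-\Delta_X=-\frac1n\,\varepsilon_{ab}\,\varepsilon^{cd}O_{cd}+\frac{r_ar_b\,k}{n(n-1)} .
$$

Adding (3.10), its mirror image and the constant in (3.4), we obtain

$$
HO_{ab}=\Big(2S_n+\frac12\Big)O_{ab}-\frac1n\big[\partial_a(r^cO_{cb})+\partial_b(r^cO_{ac})\big]+R_{ab}.
\tag{4.1}
$$

On the tensors $\partial_a\partial_bf$, $(r_a\partial_b+r_b\partial_a)f$ and $\varepsilon_{ab}f$, this gives respectively

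$$
2S_n-\frac32,\qquad 2S_{n-1}-\frac12+\frac3n,\qquad 2S_{n-1}-\frac12-\frac1n .
$$

These are the known large-$N_c$ anomalous dimensions of $\delta q$, $h_L$ and $e$ [1,4].

For $Y_{a;ee}$, the quark end contributes (3.11). The antiquark together with the long segment contributes the mirror image of (3.10). The exchange diagram is independent of the contour and so contributes $-\partial_eR_{ae}$.

One diagram remains, in which the gluon joins the antiquark to the short segment. It is the mirror image of (3.6) with $p=z$ and $dp=Le$. With $y_u=y-ur$, its coefficient of $L$ is

$$
\begin{aligned}
&\int_0^1du\Big\{\bar u\,(D_a\eta_e)(y_u)\xi_e(z)-r_a\int_u^1dv\,v\,\eta_e(y_u)\mathcal F(y_v)\xi_e(z)\Big\}\\
&\qquad=\frac{\bar Y_{ae;e}}n-r_a\Big[\frac{(U+V)_{ee}}{n-1}-\frac{V_{ee}}n\Big]
=\frac{\partial_aO_{ee}}n-\frac{r_a(U+V)_{ee}}{n-1}.
\end{aligned}
\tag{4.2}
$$

Here we substituted $v=1-\bar ut$ and then used (2.8). Collecting all terms gives

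$$
\begin{aligned}
HY_{a;ee}={}&(2S_{n-1}+1)Y_{a;ee}-\frac{\partial_a(r^cY_{c;ee})}{n-1}+\Big[\partial_eO_{ae}+\frac{r^c\partial_e^2O_{ac}}{2n}\Big]\\
&-\frac{\partial_aO_{ee}}n+\frac{r_a(U+V)_{ee}}{n-1}-\partial_eR_{ae}.
\end{aligned}
\tag{4.3}
$$

By (2.8), $U$ and $V$ are determined by $O$, $Y$ and $\bar Y$. Hence (4.1), (4.3) and the mirror image of (4.3) form a closed system.

### 4.2. The twist-4 equations

The twist-4 part of (4.1) is

$$
Hh=\Big(2S_n+\frac12\Big)h+\frac{k}{n(n-1)} .
\tag{4.4}
$$

The last term prevents autonomous evolution, in agreement with Ref. [8]. We now find the evolution of $k$.

For polynomials $\alpha,\beta$ of degree $m$, write $\{\alpha,\beta\}=e_a\omega\,\alpha+\omega^2\partial_a\beta$. The two structures are independent for $m\ge1$. The relations $\partial_ar_b=\varepsilon_{ab}$ and $(r_a\partial_b-r_b\partial_a)f=-m\varepsilon_{ab}f$ imply

$$
r_a\omega\,\partial_ef=\{mf,f\},\qquad\partial_e(r_a\omega f)=\{(n-2)f,f\},\qquad\partial_a(\omega^2f)=\{-2f,f\}.
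$$

From (2.8) and (2.10) we find $Y_{a;ee}=-\{2(n-1)h,\varphi\}$. Put $\theta=2h-m\varphi/(n-1)$. The terms of (4.3) then become, in the same order,

$$
\begin{aligned}
HY_{a;ee}={}&(2S_{n-1}+1)Y_{a;ee}+\{2\theta,-\theta\}+\frac{n-1}n\{(n-2)h,h\}\\
&+\frac{\{2h,-h\}}n+\frac{\{m(\varphi-\bar\varphi),\varphi-\bar\varphi\}}{n-1}-\frac{\{(n-2)k,k\}}{n(n-1)} .
\end{aligned}
$$

With the help of (2.11), the first entries reproduce (4.4). This checks the relative signs and coefficients in (4.3). The second entries give

$$
H\varphi=2S_{n-1}\varphi+\frac{\varphi+\bar\varphi}{n-1}+\Big(1+\frac2n\Big)h+\frac k{n(n-1)} .
\tag{4.5}
$$

The mirror equation has $\varphi\leftrightarrow\bar\varphi$. Substituting (4.4) and (4.5) into (2.11), we arrive at

$$
Hk=2S_{n-2}\,k-(n-1)\,h,\qquad Hk'=2S_{n-1}\,k' .
\tag{4.6}
$$

For $m=0$, equation (2.11) gives $k=-12h$ and $k'=0$, and (4.6) follows directly from (4.4).

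Thus $k$ generates no further operator. Equations (4.4), (4.6) and (2.13) establish (1.1) for all $n\ge3$.

### 4.3. The $Q^2$-evolution of $h_3$

Equation (1.1) is solved by the matrix factor $[\alpha_s(Q^2)/\alpha_s(Q_0^2)]^{N_c\Gamma_n/\beta_0}$, where $\beta_0=11N_c/3-2N_f/3$. In $x$ space it takes the DGLAP form

$$
Q^2\frac d{dQ^2}\begin{pmatrix}\tilde h_3(x)\\k_3(x)\end{pmatrix}=\frac{\alpha_sN_c}{4\pi}\int_{|x|}^1\frac{dt}t
\begin{pmatrix}\dfrac2{(1-t)_+}-2-\dfrac12\delta(1-t)&-1\\[2mm] \delta(1-t)&\dfrac2{(1-t)_+}+\dfrac2t\end{pmatrix}
\begin{pmatrix}\tilde h_3(x/t)\\k_3(x/t)\end{pmatrix}.
\tag{4.7}
$$

Since only the moments $n\ge3$ are involved, (4.7) is understood after multiplication by $x^2$.

With $J^2=n(n-1)$, the eigenvalues of $\Gamma_n$ are

$$
E_n^\pm=2S_{n-1}+\frac14-\frac1{J^2}\pm\frac{\sqrt{J^4+72J^2+16}}{4J^2}.
\tag{4.8}
$$

Each moment of $\tilde h_3$ is a sum of just two powers of $\alpha_s(Q^2)$. Its values at two scales therefore fix it at all scales, without a separate measurement of $k_3$.

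The system cannot be made smaller for $n\ge5$. First, $k$ does not vanish. On the plane waves $\eta_a=p_ae^{p\cdot X}$, $\xi_a=q_ae^{-q\cdot X}$ and $\mathcal F\propto e^{(q-p)\cdot X}$, whose total momentum is zero, its tree-level value is proportional to

$$
\varepsilon^{ab}p_aq_b\int_0^1dv\,(\bar v\,p\cdot r+v\,q\cdot r)^{m}\neq0 .
\tag{4.9}
$$

Now $h$ and $k$ have rational coefficients in a basis of local monomials. If they were linearly dependent, their ratio would be rational, and $\Gamma_n$ would have a rational eigenvalue. The radicand in (4.8) equals $(J^2+36)^2-1280$. It is a square only if $J^2+36=a+b$ for integers with $ab=320$, which means $J^2\in\{0,6,12,33,48,126,285\}$. None of these numbers is $n(n-1)$ with $n\ge5$.

The exceptional cases $n=3,4$ provide independent checks. For the operators $\eta\mathcal F\xi$, the planar Hamiltonian is a sum of two quark-gluon terms. Each takes the value $S_{i+3}+S_i-\frac34$ on the conformal multiplet of the pair whose lowest operator has $i$ derivatives [5,9]. This is $13/12$ for $i=0$ and $7/3$ for $i=1$.

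For $n=3$ there is one operator, so $H$ must equal $13/6$. Indeed, (4.4) with $k=-12h$ gives $E_3^-=13/6$. For $n=4$ there are two twist-4 operators modulo total derivatives, and each pair term takes both values once. The trace must therefore be $41/6$, which agrees with $E_4^-+2S_3=19/6+11/3$.

### 4.4. Twist 5 and twist 6

The twist-5 parts are $U_{ab}=r_ar_b\rho$ and $V_{ab}=r_ar_b\bar\rho$, with $O_{ab}=R_{ab}=0$ and $Y_{a;ee}=-r_a\omega^2\rho$. Equation (4.3) reduces to

$$
H\rho=(2S_{n-1}+1)\rho-\frac{\rho+\bar\rho}{n-1}.
$$

Combining this with its mirror image gives

$$
H(\rho+\bar\rho)=(2S_{n-2}+1)(\rho+\bar\rho),\qquad H(\rho-\bar\rho)=(2S_{n-1}+1)(\rho-\bar\rho).
\tag{4.10}
$$

To treat $Z$, we attach a short segment at each end. Three kinds of diagrams connect the two ends. The exchange diagram gives a second derivative of $R$. A quark or antiquark joined to the far short segment gives a derivative of (4.2) or of its mirror image. Diagram (3.5) between the two short segments gives a multiple of $U+V$.

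None of these has a twist-6 part. Neither do the last two terms of (3.11), which are now built from $\bar Y$. Only $\mathcal K+\frac32$ survives at each end, together with the constant in (3.4). Hence

$$
HZ^{\text{tw-6}}=\Big(2S_{n-2}+\frac32\Big)Z^{\text{tw-6}} .
\tag{4.11}
$$

These towers are not empty. The highest twist part of a tensor is extracted by contracting each index with $\varepsilon^{ac}\partial_c$. For $k'$, $\rho+\bar\rho$ and $\rho-\bar\rho$, one obtains integrals like (4.9) with the weights $1-2v$, $v\bar v$ and $v\bar v(1-2v)$. They are nonzero for $n\ge4$, $n\ge5$ and $n\ge6$, respectively.

For $Z$, take $A_a\propto p_ae^{(q-p)\cdot X}$ and work to first order in $A$. The end-point terms depend on $r$ through $e^{p\cdot r}$ or $e^{q\cdot r}$ and are removed by the contractions. The link term gives a multiple of $\partial_\alpha^2\partial_\beta^2\big[\alpha\int_0^1dv\,e^{\bar v\alpha+v\beta}\big]$, with $\alpha=p\cdot r$ and $\beta=q\cdot r$. All its Taylor coefficients are positive, so $Z^{\text{tw-6}}\ne0$ for $n\ge7$.

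## §5. Chiral-even operators

For the nonsinglet chiral-even case, we replace $\eta_a$ by the weight-$1/2$ component $\chi$ of an antiquark of another flavor. The argument of §2.2 again shows that the sector is closed. The analogue of (3.2) is

$$
\delta\chi(y)=2ig\int d^4X\,\partial_c^y\mathcal G_0(y-X)\,\chi\bar B^c(X).
$$

Put $O_b=\chi(y)\xi_b(z)$. By (3.3), the antiquark joined to a straight contour contributes just $\mathcal K$ to $H$. The exchange diagram gives $\Delta_X=\varepsilon^{cd}\partial_c(r_bO_d)/[n(n+1)]$. Together with (3.10), this yields

$$
HO_b=\Big(2S_n-\frac12\Big)O_b-\frac{\partial_b(r^cO_c)}n-\frac{\varepsilon^{cd}\partial_c(r_bO_d)}{n(n+1)} .
\tag{5.1}
$$

For $O_b=\partial_bf$ we recover the twist-2 value $2S_n-\frac32-\frac1{n(n+1)}$. For $O_b=r_bf$ we recover $2S_{n-1}-\frac12+\frac1n$, the result of Ali, Braun and Hiller for $g_2$ [3].

The operator $Y_{bc}=\chi(y)D_b\xi_c(z)$ has a twist-4 part for $n\ge4$. The antiquark joined to the short segment gives $\Delta=\partial_eO_e/n$. This term, the exchange diagram and the last two terms of (3.11) are all built from $O_b$, which has twist at most 3. Therefore

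$$
HY^{\text{tw-4}}_{bc}=\Big[2(S_{n-1}-1)+\frac32+\frac12\Big]Y^{\text{tw-4}}_{bc}=2S_{n-1}\,Y^{\text{tw-4}}_{bc}.
\tag{5.2}
$$

The operators in (4.10), (4.11) and (5.2) carry two or three units of helicity. Their forward matrix elements require a target of spin greater than $1/2$.

## §6. Summary

The large-$N_c$ reduction of higher twist evolution to DGLAP form extends beyond twist 3. The genuine twist-4 part of $h_3$ and the distribution $k_3$ obey the closed equation (4.7). Each moment depends on at most two nonperturbative parameters, and for $n\ge5$ the corresponding operators are independent. Combined with the known results for $\delta q$, $h_L$ and $e$, this reduces the planar evolution of all four chiral-odd distributions of Jaffe and Ji to equations in one variable.

The anomalous dimensions obtained for operators of dimension $n+2$ are listed below, in units of $\alpha_sN_c/2\pi$.

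| Operators | Twist | Anomalous dimensions |
|---|---|---|
| chiral-odd $h,\ k$ | 4 | $E_n^\pm$ of (4.8) |
| chiral-odd $k'$ | 4 | $2S_{n-1}$ |
| chiral-odd $\rho+\bar\rho$ | 5 | $2S_{n-2}+1$ |
| chiral-odd $\rho-\bar\rho$ | 5 | $2S_{n-1}+1$ |
| chiral-odd $Z$ | 6 | $2S_{n-2}+\frac32$ |
| chiral-even $Y$ | 4 | $2S_{n-1}$ |

We have not calculated the corrections at finite $N_c$ or at two loops. The distributions $f_4$ and $g_3$ involve transverse derivatives of both helicities and do not lie in a single null-plane sector. Whether they belong to a finite closed system remains open.
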